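\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{float}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rp}[3]{$#1$: $#2$ $[#3]$}
\newcommand{\Part}[1]{\medskip\noindent\textbf{\emph{#1}}}

\title{On the Optimality of Tape Merge beyond the Golden Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tape merge combines sorted lists of sizes $m\le n$ with at most $m+n-1$ comparisons. Li, Sun and Zhang proved that no algorithm has a better worst case when $n\le 1.52m$. Fernandez de la Vega, Kannan and Santha conjectured that the true threshold for $n/m$ is the golden ratio $1.618\ldots$. We prove that tape merge is optimal whenever $n\le\frac{13}{8}m=1.625m$, which disproves the conjecture. The proof strengthens Knuth's adversary, who splits the problem after each comparison, by letting him postpone the split in a few specified situations. All starting values are proved in the paper and can be checked by hand.
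\end{abstract}

\section{Introduction}

Let
\[
a_1<a_2<\cdots<a_m\qquad\text{and}\qquad b_1<b_2<\cdots<b_n
\]
be two sorted lists with no common element. To merge them is to find the order of all $m+n$ elements by comparing pairs. We write $M(m,n)$ for the least number of comparisons with which a deterministic algorithm can do this in the worst case~\cite{taocp}. Since $M$ is symmetric, we assume $m\le n$.

\emph{Tape merge} repeatedly compares the heads of the two lists and outputs the smaller one, so $M(m,n)\le m+n-1$. This is wasteful when $n$ is much larger than $m$; for instance, $M(1,n)=\lceil\lg(n+1)\rceil$. The range in which it cannot be improved is measured by
\[
\alpha(m)=\max\{n\ge m: M(m,n)=m+n-1\}.
\]

Graham and Karp showed that $M(m,m)=2m-1$ (see~\cite{taocp}). Optimality for $m\le n\le\lfloor\frac32m\rfloor+1$ was proved independently by Stockmeyer and Yao~\cite{yao}, Murphy and Paull~\cite{mp}, and Christen~\cite{christen1}. The best previous ratio is due to Li, Sun and Zhang~\cite{lsz}, who reached $n\le\frac{38}{25}m$ by an induction whose starting values were found by computer. They also proved $\alpha(m)\le 2m-3$ for $m\ge7$.

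Fernandez de la Vega, Kannan and Santha~\cite{fks} found a randomized algorithm that beats tape merge once $n/m$ exceeds the golden ratio. Their conjecture, in the form stated in~\cite{lsz}, is that the deterministic threshold lies at the same place:
\begin{equation}\label{eq:conj}
\alpha(m)=\frac{1+\sqrt5}{2}\,m\pm o(m).
\end{equation}

\subsection{Our Results}

We raise the ratio from $38/25$ to $13/8$.

\begin{theorem}\label{thm:main}
$M(m,n)=m+n-1$ for all $1\le m\le n\le (13m+2)/8$.
\end{theorem}

\begin{corollary}
$\liminf_{m\to\infty}\alpha(m)/m\ge 13/8>(1+\sqrt5)/2$. Hence conjecture~\eqref{eq:conj} is false.
\end{corollary}

The same induction gives a bound slightly beyond this range.

\begin{theorem}\label{thm:one}
$M(m,n)\ge m+n-2$ for all $7\le m\le n\le\frac{13}{8}m+3$.
\end{theorem}

Theorem~\ref{thm:main} is out of reach of Knuth's adversary. For example, it gives $M(49,79)=127$, whereas the computation reported in~\cite[Section~5]{lsz} shows that Knuth's bound there is at most $126$. Our adversary differs from his in two ways. First, when an element is shared between two subproblems, he may discard any earlier comparison with that element except the two at the split. Second, after certain comparisons near an end of the lists he does not split at once. He keeps several splits available and chooses among them when he has seen further comparisons.

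\subsection{Related work}

Splitting adversaries with constraints at the two ends are due to Knuth~\cite[Section~5.3.2]{taocp}. A simultaneous induction over these constraints is used in~\cite{yao} and~\cite{lsz}. Adversaries that delay the split for $k$ steps were proposed in the concluding section of~\cite{lsz}, as an approach to Knuth's monotonicity conjectures for $M$. The marked ends defined below are a restricted form of that idea.

For lists of very different sizes, the binary merge of Hwang and Lin~\cite{hl2} and Christen's algorithm~\cite{christen2} improve on tape merge. The function $M$ is known exactly for $m=2$~\cite{hl1} and $m=3$~\cite{hwang}. Smith and Lang~\cite{sl} computed further values by game search, among them $M(7,12)=17$. Linial~\cite{linial} showed that the information bound is correct up to a constant factor even when some relations between the lists are given. None of these results is needed in our proof.

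\medskip
\textbf{Organization.}
Section~\ref{sec:prelim} sets up the game. Section~\ref{sec:ineq} proves the inequalities and starting values that we need. Section~\ref{sec:lower} contains the induction and the proofs of Theorems~\ref{thm:main} and~\ref{thm:one}. Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

An \emph{outcome} is a merged order. We draw it as a lattice path from $(0,0)$ to $(m,n)$, with a horizontal step for each $a_i$ and a vertical step for each $b_j$. The comparison of $a_i$ with $b_j$ is the \emph{cell} $(i,j)$, in column $i$ and row $j$. Its answer is \emph{low} if $a_i<b_j$ and \emph{high} otherwise. The cell is a \emph{corner} of an outcome if $a_i$ and $b_j$ are adjacent in it. Every merging algorithm must ask all corners of the true outcome, and the answers at the corners determine that outcome.

A \emph{position} $X$ consists of a nonempty set of outcomes and a set of $k$ cells, already asked, on which these outcomes agree. Its \emph{value} $V(X)$ is the least depth of a decision tree that, on each outcome in the set, asks every corner not yet asked. For the set of all outcomes and $k=0$, the value is $M(m,n)$.

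\begin{definition}
The \emph{deficit} of $X$ is $D(X)=m+n-1-k-V(X)$.
\end{definition}

The adversary wants a small deficit. Removing outcomes cannot decrease the deficit, so in proving upper bounds on $D$ we may restrict the outcomes freely. If $X$ has more than one outcome, then $V(X)>0$ and
\begin{equation}\label{eq:game}
D(X)=\max_{\text{new cell}}\ \min_{\text{possible answer}} D(X'),
\end{equation}
where $X'$ is the position after the answer.

\paragraph{Ends.}
The left end of a problem is \emph{open}, written $O$, if it is unconstrained. It is \emph{closed}, written $C$, if the smallest element is required to be $b_1$. A \emph{marked} end is an open or closed end at which one cell, its \emph{mark}, has been asked and answered high. We use five types of marked end, each with parameters $x,y,\kappa$.
\begin{center}
\begin{tabular}{lccccc}
\toprule
type & $T_1$ & $T_2$ & $T_3$ & $U_1$ & $U_2$\\
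\midrule
underlying end & $O$ & $C$ & $O$ & $C$ & $C$\\
mark & $(5,8)$ & $(4,8)$ & $(3,3)$ & $(5,8)$ & $(5,10)$\\
$(x,y)$ & $(3,9)$ & $(2,9)$ & $(1,4)$ & $(4,10)$ & $(4,12)$\\
$\kappa$ & $1$ & $2$ & $0$ & $1$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
Thus the mark is $(x+2,y-1)$ for the $T$-types and $(5,y-2)$ for the $U$-types. The letter $H$ stands for any of the five, independently at each occurrence. We put $\kappa=0$ for $O$ and $C$. Right ends are defined by the \emph{mirror} symmetry that reverses both lists.

The \emph{core} of a problem is obtained by deleting the first $x$ columns and the first $y-1$ rows at a marked left end, and likewise at a marked right end. We write $\lambda\rho(m,n)$ for the position with left end $\lambda$, right end $\rho$, a core of $m$ columns and $n$ rows, and no asked cells except the marks. Coordinates refer to the core unless they are called \emph{absolute}. We use marked ends only when $m\ge2$.

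\begin{definition}
The \emph{claim} $\lambda\rho_d(m,n)$, of \emph{level} $d$, is the inequality
\[
D(\lambda\rho(m,n))\le d+\kappa_\lambda+\kappa_\rho .
\]
A first query \emph{can be met} if it has an answer after which the deficit satisfies this bound.
\end{definition}

By~\eqref{eq:game}, a claim holds if every first query can be met. The claims $\lambda\rho_d(m,n)$ and $\rho\lambda_d(m,n)$ are equivalent, and $OO_d(m,n)$ says that $M(m,n)\ge m+n-1-d$.

\paragraph{Cuts.}
The adversary splits a problem in one of two ways.
\begin{itemize}
\item The \emph{vertex cut} $v_{p,q}$ requires the path to pass through $(p,q)$. Its two parts have sizes $(p,q)$ and $(m-p,n-q)$, and their new ends are open. It \emph{covers} the cells with $i\le p$, $j>q$, which are low, and those with $i>p$, $j\le q$, which are high.
\item The \emph{edge cut} $e_{p,q}$ requires the path to step from $(p,q-1)$ to $(p,q)$. Its two parts share $b_q$ and have sizes $(p,q)$ and $(m-p,n-q+1)$, and their new ends are closed. It covers the cells with $i\le p$, $j\ge q$, which are low, and those with $i>p$, $j\le q$, which are high, \emph{except} for $(p,q)$ and $(p+1,q)$.
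\end{itemize}
The parts inherit the outer end constraints and the asked cells that are not covered. We call the right part the \emph{rest}.

\section{Inequalities about the adversary}\label{sec:ineq}

\begin{lemma}\label{lem:cut}
Let $X$ be defined by end constraints and the answers to its asked cells. Suppose that a cut covers $s$ asked cells, agrees with their answers, and has parts $X_1,X_2$. Then
\[
D(X)\le
\begin{cases}
D(X_1)+D(X_2)+1-s&\text{for a vertex cut,}\\
D(X_1)+D(X_2)-s&\text{for an edge cut.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Any outcomes of $X_1$ and $X_2$ join to an outcome of $X$ whose corners include theirs. The parts have no cell in common. A covered cell either lies in neither part, or lies in the shared row $q$ and is never a corner, because $a_p$ or $a_{p+1}$ separates its two elements.

Let the adversary play optimally in each part and answer all other queries as the cut dictates. Each query lowers $V(X_1)+V(X_2)$ by at most one, and both values must be zero at the end. Hence $V(X)\ge V(X_1)+V(X_2)$. The parts have $s$ fewer asked cells than $X$ in total, and an edge cut counts one element twice. The inequalities follow.
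\end{proof}

The following consequence is used throughout. Suppose that a cut covers the first query, leaves each mark in its own part, and has a left part satisfying a claim of level $d_1$. Then the query can be met at level $d$ provided the rest satisfies the claim of level
\begin{equation}\label{eq:level}
d'=d-d_1\quad\text{(vertex cut)},\qquad d'=d+1-d_1\quad\text{(edge cut)}.
\end{equation}

\begin{lemma}\label{lem:glue}
The claim $C\rho_d(m,n)$ implies each of
\[
O\rho_d(m,n),\qquad C\rho_{d+1}(m,n+1),\qquad C\rho_d(m+1,n+1),\qquad C\rho_{d+1}(m+1,n+3).
\]
\end{lemma}

\begin{proof}
The first follows by restricting the outcomes. For the others, apply Lemma~\ref{lem:cut} with $s=0$ to $e_{0,2}$, $e_{1,2}$ and $e_{1,4}$. The left parts $CC(0,2)$ and $CC(1,2)$ have values $0$ and $2$, hence deficits $1$ and $0$. In $CC(1,4)$ we may assume that the first query has $j\le2$. The outcome $b_3<a_1<b_4$ then costs two more queries, so the deficit is at most $1$.
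\end{proof}

\begin{lemma}\label{lem:small}
For $m\le6$, the claim $\lambda\rho_d(m,n)$ holds whenever $n>m$ and $n$ is at most the corresponding entry of Table~\ref{tab:small}. The claims $OC_0(m,m)$ for $m\ge1$, $OC_4(5,16)$ and $CC_5(7,21)$ also hold.
\end{lemma}

\begin{table}[H]
\centering
\begin{tabular}{c|ccc|ccc|ccc|c|c}
\toprule
&\multicolumn{3}{c|}{$d=0$}&\multicolumn{3}{c|}{$d=1$}&\multicolumn{3}{c|}{$d=2$}&$d=3$&$d=4$\\
$m$&$OO$&$OC$&$CC$&$OO$&$OC$&$CC$&$OO$&$OC$&$CC$&all three&all three\\
\midrule
0&1&1&1&2&2&2&3&3&3&4&5\\
1&2&2&2&4&4&4&5&5&5&6&8\\
2&4&3&3&6&5&5&7&7&7&9&10\\
3&5&5&4&7&7&7&9&9&8&10&12\\
4&7&6&5&9&8&8&11&10&10&12&14\\
5&8&8&6&10&10&10&12&12&12&14&15\\
6&10&9&9&12&12&11&14&14&14&16&17\\
\bottomrule
\end{tabular}
\caption{Starting values.}\label{tab:small}
\end{table}

\begin{proof}
The cases $m=0$ and $OC_0(1,1)$ are immediate. By Lemma~\ref{lem:glue} and mirror symmetry, it remains to prove the claims in Table~\ref{tab:cert}. We do so by induction on $m+n$. In each row the listed cuts cover all cells. For each cut, both parts have the levels required by~\eqref{eq:level}, by smaller cases and Lemma~\ref{lem:glue}.

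For example, take $CC_0(6,9)$. The cuts $v_{0,1}$ and $v_{1,1}$ cover column~1 and leave $OC_0(6,8)$ and $OC_0(5,8)$. The cut $e_{1,4}$ covers $(2,j)$ for $j\le3$ and $(3,j)$ for $j\le4$, with parts $CC_1(1,4)$ and $CC_0(5,6)$. The cut $e_{3,4}$ covers the other cells of these two columns, with parts $CC_0(3,4)$ and $CC_1(3,6)$. The mirror images cover columns 4 to 6.
\end{proof}

\begin{table}[H]
\centering\small
\begin{tabular}{ll@{\qquad}ll}
\toprule
$OO_0(2,4)$&$v_{0,1}\ e_{1,1}$&$OO_2(4,11)$&$v_{0,2}\ v_{1,2}\ v_{1,4}\ v_{2,4}$\\
$OC_0(3,5)$&$v_{0,1}\ e_{1,1}\ e_{1,3}\ e_{2,2}\ v_{2,4}\ v_{3,4}$&$OC_2(3,9)$&$v_{0,2}\ v_{1,2}\ v_{1,4}\ v_{2,4}\ v_{2,7}\ v_{3,7}$\\
$OO_0(4,7)$&$v_{0,1}\ e_{1,1}\ e_{1,4}\ e_{2,3}$&$CC_2(5,12)$&$v_{0,2}\ v_{1,2}\ v_{1,4}\ v_{2,3}\ v_{2,7}$\\
$CC_0(6,8)$&$v_{0,1}\ v_{1,1}\ e_{1,3}\ v_{2,2}\ v_{3,3}$&$CC_2(6,14)$&$v_{0,2}\ v_{1,4}\ e_{2,3}\ e_{2,7}\ v_{3,5}$\\
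$CC_0(6,9)$&$v_{0,1}\ v_{1,1}\ e_{1,4}\ e_{3,4}$&$CC_3(2,9)$&$v_{0,2}\ e_{1,2}$\\
$OO_0(6,10)$&$v_{0,1}\ e_{1,1}\ e_{1,4}\ e_{3,4}$&$CC_3(4,12)$&$v_{0,2}\ v_{1,2}\ v_{1,4}\ v_{2,3}$\\
$OO_1(2,6)$&$v_{0,2}\ v_{1,2}$&$CC_3(5,14)$&$v_{0,2}\ v_{1,4}\ e_{2,3}\ v_{2,7}$\\
$CC_1(3,7)$&$v_{0,2}\ v_{1,2}\ v_{1,4}$&$CC_3(6,16)$&$v_{0,2}\ v_{1,4}\ e_{2,3}\ e_{2,9}\ v_{3,7}$\\
$OO_1(4,9)$&$v_{0,2}\ v_{1,2}\ v_{1,4}\ v_{2,4}$&$CC_4(1,8)$&$v_{0,4}$\\
$CC_1(5,10)$&$v_{0,2}\ v_{1,2}\ v_{1,4}\ v_{2,3}\ v_{2,5}$&$CC_4(4,14)$&$v_{0,2}\ v_{1,2}\ v_{1,5}\ v_{2,5}$\\
\midrule
$OC_0(5,8)$&\multicolumn{3}{l}{$v_{0,1}\ e_{1,1}\ e_{1,4}\ e_{3,4}\ e_{3,6}\ e_{4,5}\ v_{4,7}\ v_{5,7}$}\\
$OC_1(6,12)$&\multicolumn{3}{l}{$v_{0,1}\ e_{1,1}\ v_{1,4}\ v_{2,4}\ v_{2,6}\ v_{3,5}\ v_{3,7}\ v_{4,7}\ v_{4,9}\ v_{5,8}\ v_{5,10}\ v_{6,10}$}\\
$OC_4(5,16)$&\multicolumn{3}{l}{$v_{0,2}\ v_{1,2}\ v_{1,4}\ v_{2,4}\ v_{2,9}\ v_{3,7}\ e_{3,12}\ v_{4,11}\ v_{4,14}\ v_{5,14}$}\\
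$CC_5(7,21)$&\multicolumn{3}{l}{$v_{0,2}\ e_{1,2}\ v_{1,5}\ e_{2,5}\ v_{2,9}\ v_{3,7}\ e_{3,12}$}\\
\bottomrule
\end{tabular}
\caption{Cuts for Lemma~\ref{lem:small}. When the two ends are equal, mirror images are included.}\label{tab:cert}
\end{table}

Just beyond Table~\ref{tab:small} lie several claims for which nearly every query can still be met. They are the reason why postponing a cut helps.

\begin{lemma}\label{lem:near}
For each claim below, every first query other than the listed exceptions can be met.
\begin{center}\upshape
\begin{tabular}{lll}
\toprule
claim & exceptions & cuts\\
\midrule
$OC_0(2,4)$&$(2,3)$&$v_{0,1}\ e_{1,1}\ v_{1,2}\ v_{2,3}$\\
$OC_0(4,7)$&$(4,6)$&$v_{0,1}\ e_{1,1}\ e_{1,4}\ e_{3,4}\ v_{3,5}\ v_{4,6}$\\
$OC_1(4,9)$&$(1,2)$&$v_{0,1}\ v_{1,2}\ v_{1,4}\ v_{2,4}\ v_{2,6}\ v_{3,5}\ v_{3,7}\ v_{4,7}$\\
$OO_1(5,11)$&$(1,2),(5,10)$&$v_{0,1}\ v_{1,2}\ v_{1,4}\ v_{2,4}\ v_{2,6}$ and mirror images\\
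$CC_2(3,9)$&$(2,5)$&$v_{0,2}\ v_{1,2}\ v_{1,4}$ and mirror images\\
$OC_2(4,11)$&$(1,2)$&$v_{0,1}\ v_{1,2}\ v_{1,4}\ v_{2,4}\ e_{2,9}\ v_{3,7}\ v_{3,9}\ v_{4,9}$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The cuts cover all other cells, and Lemma~\ref{lem:small} gives the levels required by~\eqref{eq:level}.
\end{proof}

We now turn to marked ends. Part (a) of the next lemma lets the adversary \emph{close} a marked end at any time. Parts (b) and (c) describe what he gains by waiting.

\begin{lemma}\label{lem:mark}
\begin{enumerate}
\item[(a)] $C\rho_d(m,n)$ implies $H\rho_d(m,n)$.
\item[(b)] Let $m\ge4$, and suppose that
\[
O\rho_d(m,n),\qquad O\rho_d(m+1,n+1),\qquad C\rho_{d+1}(m-1,n)
\]
hold. If $H=T_1$, suppose also $T_2\rho_d(m,n)$, and if $H=T_2$, suppose also $T_3\rho_d(m,n)$. Then in $H\rho_d(m,n)$ every query with $i\le0$ or $j\le0$ can be met, and so can every query $(1,j)$ with $j\ge2$.
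\item[(c)] $HC_0(4,6)$ and $HC_0(5,7)$ hold.
\end{enumerate}
\end{lemma}

\begin{proof}
Cells and cuts in this proof are in absolute coordinates unless stated otherwise. Each case is an application of Lemma~\ref{lem:cut}, with the deficits of the left parts taken from Table~\ref{tab:small}.

\Part{Part (a).} The cut $e_{x,y}$ covers the mark. Its left part is $OC(3,9)$, $CC(2,9)$, $OC(1,4)$, $CC(4,10)$ or $CC(4,12)$, of deficit at most $\kappa+1$. Its rest is $C\rho(m,n)$.

\Part{Part (b), $T$-types.} We list the left parts in the order $T_1,T_2,T_3$.

If $i=x+1$ and $j>y$, then $e_{x+1,y}$ covers both the query and the mark. Its left part is $OC(4,9)$, $CC(3,9)$ or $OC(2,4)$, of deficit at most $\kappa+1$. Its rest is $C\rho(m-1,n)$.

If exactly one of $i\le x$ and $j\le y-1$ holds, then $v_{x,y-1}$ covers both the query and the mark. Its left part is $OO(3,8)$, $CO(2,8)$ or $OO(1,3)$, of deficit at most $\kappa+1$. Its rest is $O\rho(m,n)$.

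If $i\le x$ and $j\le y-1$, use $e_{x+1,y}$ again. It now covers only the mark. By Lemma~\ref{lem:near}, the query can be answered inside the left part so that this part has deficit at most $\kappa$, with two exceptions. For $T_1$ and the query $(1,2)$, use $e_{1,1}$ instead; its left part has deficit $0$ and its rest is $T_2\rho(m,n)$. For $T_2$ and the query $(2,5)$, use $v_{1,5}$; its left part has deficit at most $2$ and its rest is $T_3\rho(m,n)$.

\Part{Part (b), $U$-types.} If $i=5$ and $j>y$, first use $v_{4,y-2}$, which covers the mark. Its left part is $CO(4,8)$ or $CO(4,10)$, of deficit at most $\kappa$. Then $e_{5,y}$ covers the query, cuts off $OC_0(1,2)$, and leaves $C\rho(m-1,n)$.

If the query is $(4,y-2)$, then $v_{3,y-2}$ covers it and the mark. Its left part is $CO(3,8)$ or $CO(3,10)$, of deficit at most $\kappa+1$. Its rest is $O\rho(m+1,n+1)$.

For any other query with $i\le4$ or $j\le y-1$, use $v_{4,y-1}$, which covers the mark and leaves $O\rho(m,n)$. Its left part is $CO(4,9)$ or $CO(4,11)$, of deficit at most $\kappa+1$. This suffices if the cut also covers the query. Otherwise the query lies in the left part. There the mirror image of Lemma~\ref{lem:near}, whose only exception is $(4,y-2)$, gives an answer with deficit at most $\kappa$.

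\Part{Part (c).} For the $T$-types, $v_{x+1,y}$ covers the mark. Its left part is $OO(4,9)$, $CO(3,9)$ or $OO(2,4)$, of deficit at most $\kappa$. It leaves $OC_0(3,5)$ or $OC_0(4,6)$, and both hold.

For the $U$-types, $v_{4,y-2}$ reduces $HC_0(5,7)$ to $OC_0(5,8)$, which holds. In $HC_0(4,6)$ the same cut leaves $OC(4,7)$, so Lemma~\ref{lem:near} meets every query in the core except the core cell $(4,5)$. For that cell, close the end and use the core cut $v_{3,5}$, with parts $CO_0(3,5)$ and $OC_0(1,1)$. Queries outside the core are met by part (b), since $OC_0(4,6)$, $OC_0(5,7)$ and $CC_1(3,6)$ hold.
\end{proof}

One further postponement is needed, for a single size.

\begin{lemma}\label{lem:917}
In $CO_1(9,17)$ the query $(4,8)$ can be met.
\end{lemma}

\begin{proof}
Let $X_1$ and $X_2$ be $CO(9,17)$ and $CC(8,17)$ with $(4,8)$ answered low. We prove $D(X_d)\le d$, first for $d=2$ and then for $d=1$. Let $(i,j)$ be the next query.
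\begin{itemize}
\item If $i\ge5$, $j\ge7$ and $(i,j)\ne(5,8),(9,16)$, use $v_{4,6}$. Its left part has deficit $0$. Meet the query in the rest, $OO_1(5,11)$ or $OC_2(4,11)$, by Lemma~\ref{lem:near}.
\item The query $(9,16)$ occurs only in $X_1$. It is covered by $e_{8,17}$, whose parts are $X_2$ and $CO_0(1,1)$.
\item If $(i,j)=(5,8)$, or $i\le4$ and $j\ge6$, then $e_{5,6}$ covers both asked cells. Its left part has deficit $0$, and it leaves $CO_3(4,12)$ or $CC_4(3,12)$.
\item If $i\ge5$ and $j\le6$, then $e_{4,7}$ covers both asked cells. Its left part has deficit at most $1$, and it leaves $CO_2(5,11)$ or $CC_3(4,11)$.
\item If $2\le i\le4$ and $j\le5$, use $e_{4,7}$ again. One of $e_{1,4}$, $e_{3,4}$, $v_{3,5}$ meets the query at level $0$ in the left part $CC(4,7)$.
\item If $i=1$ and $j\le5$, use $e_{4,6}$, which leaves $CO_2(5,12)$ or $CC_3(4,12)$. One of $v_{0,1}$, $v_{1,1}$ meets the query at level $0$ in the left part $CC(4,6)$.
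\end{itemize}
In each case Lemmas~\ref{lem:cut} and~\ref{lem:small} give deficit at most $d$.
\end{proof}

\section{Lower bounds for $\alpha(m)$}\label{sec:lower}

We prove claims of several levels together. Give the ends the weights $w_O=0$, $w_H=3$ and $w_C=5$, and define the \emph{height} of $\lambda\rho_d(m,n)$ by
\[
h=8n-13m+w_\lambda+w_\rho .
\]
Let $c$ be the number of ends of type $C$; marked ends are not counted. For $0\le d\le c+2$, define a threshold $K$ as follows.
\begin{equation}\label{eq:K}
\begin{array}{c|ccccc}
 & d=0&d=1&d=2&d=3&d=4\\ \hline
c=0&2&24&42&&\\
c=1&2&24&43&60&\\
c=2&2&24&43&62&78
\end{array}
\end{equation}
A claim is \emph{admissible} if $0\le d\le c+2$, $n>m$ and $h\le K$; when both ends are marked we also require $d=0$. It is a \emph{top} claim if $d=c+2$.

For $2\le m\le6$, Lemmas~\ref{lem:small} and~\ref{lem:mark}(a),(c) prove every admissible claim except those in Table~\ref{tab:missing} and their mirror images. We call these the \emph{missing} claims. The induction has to avoid them.

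\begin{table}[H]
\centering
\begin{tabular}{l|lllll}
\toprule
&$m=2$&$m=3$&$m=4$&$m=5$&$m=6$\\
\midrule
$CC_0$&&&&7 (1)&\\
$OO_1$&&&&11 (23)&\\
$OH_1$&&&9 (23)&&\\
$OO_2$&8 (38)&10 (41)&&13 (39)&15 (42)\\
$OH_2$&8 (41)&&11 (39)&13 (42)&\\
$OC_2$&8 (43)&&11 (41)&&\\
$HC_2$&&9 (41)&&&\\
$CC_2$&&9 (43)&&&\\
$OC_3$&10 (59)&11 (54)&13 (57)&15 (60)&\\
$HC_3$&&11 (57)&13 (60)&&\\
$CC_3$&&11 (59)&13 (62)&&\\
$CC_4$&11 (72)&13 (75)&15 (78)&16 (73)&18 (76)\\
\bottomrule
\end{tabular}
\caption{The missing claims. Each entry gives $n$, with the height in parentheses.}\label{tab:missing}
\end{table}

\begin{theorem}\label{thm:ind}
Every admissible claim with $m\ge7$ holds, with the possible exception of $OO_2(11,23)$. The four auxiliary claims
\[
HH_0(5,8),\qquad HO_0(6,10),\qquad HH_0(7,11),\qquad HO_0(8,13)
\]
also hold.
\end{theorem}

\begin{proof}
We use induction on the total number of elements, including those outside the core. For equal totals we use induction on the number of ends of type $O$ minus the number of marked ends. Thus cutting off elements, closing an end and marking an end all lead to earlier claims. Parts (a) to (e) treat an admissible claim $\lambda\rho_d(m,n)$ with $m\ge7$. Part (f) treats the auxiliary claims.

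\Part{Part (a). Reduction to tight claims.}
If replacing an end $O$ or $H$ by $C$ gives an admissible claim, we are done by induction and Lemma~\ref{lem:glue} or~\ref{lem:mark}(a).

If both ends are $C$ and $h\le K-5$, then $CC_d(m-1,n-1)$ is admissible, and we are done by Lemma~\ref{lem:glue} unless it is missing. That happens only when our claim is $CC_4(7,19)$, which follows from $CC_3(6,16)$ by the same lemma. The claim $CC_0(7,10)$ follows likewise from $CC_0(6,9)$.

Call the remaining claims \emph{tight}. They satisfy $h\ge K-4$, and $h\ge K-1$ if an end is marked. In addition, a tight $OO_2$ has $h\ge39$, a tight $OH_2$ has $h=42$, a tight $OC_3$ has $h\ge58$, and no $HC_3$ is tight.

Queries outside the core are met by Lemma~\ref{lem:mark}(b) or its mirror image. Of the three claims displayed there, the first two are admissible, with heights $h-3$ and $h-8$. Neither is $OO_2(11,23)$, whose height is $41$, so they hold by induction. The third is the rest of the entry $e_{1,1}$ below and is verified with it. The additional hypothesis for $T_1$ or $T_2$ concerns a position with fewer elements.

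So let the query $(i,j)$ lie in the core. By mirror symmetry we may assume that
\begin{equation}\label{eq:half}
2i\le m+1,\qquad\text{and}\qquad w_\lambda\ge w_\rho\ \text{ if }\ 2i=m+1 .
\end{equation}
We now prescribe a response to each such query. Write $d'$, $h'$ and $(m',n')$ for the level, height and size of the resulting claim. For a cut, $d'$ is given by~\eqref{eq:level}, and
\begin{equation}\label{eq:height}
h'-h=\begin{cases}13p-8q-w_\lambda&\text{for }v_{p,q},\\ 13p-8q+13-w_\lambda&\text{for }e_{p,q}.\end{cases}
\end{equation}

\Part{Part (b). Queries with $i\le6$.}
The responses are in Tables~\ref{tab:OH} and~\ref{tab:C}. Each is followed by the pair $[d'-d,\,h'-h]$. Every cut covers the cells assigned to it, and the level of its left part comes from Lemma~\ref{lem:small}. Three kinds of entry need explanation.
\begin{itemize}
\item An entry $T_1$, $T_2$ or $U_1$ means that the adversary answers high and does not cut. The left end becomes a marked end of that type, and we call the new claim the rest. Its level is $d-\kappa$, and its height is $2$ less than after the cut $e_{x,y}$.
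\item The entry $e^*_{2,3}$ means the cut $e_{2,3}$ followed by the last implication of Lemma~\ref{lem:glue}. Its rest is $C\rho_d(m-3,n-5)$.
\item At a marked end, $e_{1,1}$ denotes the response to $(1,j)$ in Lemma~\ref{lem:mark}(b). The left parts of $e_{4,6}$ and $e_{5,7}$ have level $0$ by Lemma~\ref{lem:mark}(c). Before any other cut the adversary closes the end.
\end{itemize}

\begin{table}[H]
\centering\small
\begin{tabular}{clll}
\toprule
$i$&\multicolumn{3}{l}{$\lambda=O$, not a top claim}\\
\midrule
1&\rp{j=1}{e_{0,2}}{0,-3}&&\rp{j\ge2}{e_{1,1}}{1,18}\\
2&\rp{j\le3}{e_{1,4}}{0,-6}&&\rp{j\ge4}{e_{2,3}}{1,15}\\
3&\rp{j\le4}{e_{1,4}}{0,-6}&\rp{j=5,\ d=0}{e_{3,4}}{1,20}&\rp{j\ge6}{e_{3,5}}{1,12}\\
&&\rp{j=5,\ d\ge1}{v_{2,6}}{-1,-22}&\\
4&\rp{j\le6}{e_{3,7}}{0,-4}&&\rp{j\ge7}{e_{4,6}}{1,17}\\
5&\rp{j\le7}{e_{3,7}}{0,-4}&\rp{j=8,\ d=0}{e_{5,7}}{1,22}&\rp{j\ge9}{e_{5,8}}{1,14}\\
&&\rp{j=8,\ d\ge1}{T_1}{-1,-22}&\\
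6&\rp{j\le9}{e_{5,10}}{0,-2}&&\rp{j\ge10}{e_{6,9}}{1,19}\\
\midrule
$i$&\multicolumn{3}{l}{$\lambda=O$, top claim}\\
\midrule
1&\rp{j=1}{e_{0,2}}{0,-3}&&\rp{j\ge2}{e_{1,1}}{1,18}\\
2&\rp{j\le4}{v_{1,4}}{-1,-19}&&\rp{j\ge5}{v_{2,4}}{0,-6}\\
3&\rp{j\le6}{v_{2,6}}{-1,-22}&&\rp{j\ge7}{e_{3,5}}{1,12}\\
4&\rp{j\le8}{e_{3,9}}{-1,-20}&&\rp{j\ge9}{v_{4,7}}{0,-4}\\
5&\rp{j\le9}{e_{3,9}}{-1,-20}&&\rp{j\ge10}{e_{5,8}}{1,14}\\
6&\rp{j\le11}{e_{5,12}}{-1,-18}&&\rp{j\ge12}{v_{6,10}}{0,-2}\\
\midrule
$i$&\multicolumn{3}{l}{$\lambda=H$}\\
\midrule
1&\rp{j=1}{e_{0,2}}{0,-6}&&\rp{j\ge2}{e_{1,1}}{1,15}\\
2&\rp{j\le3}{e_{1,4}}{0,-9}&&\rp{j\ge4}{e_{2,3}}{1,12}\\
3&\rp{j\le4}{e_{1,4}}{0,-9}&&\rp{j\ge5}{e_{3,4}}{1,17}\\
4&\rp{j\le6}{e_{3,7}}{0,-7}&&\rp{j\ge7}{e_{4,6}}{1,14}\\
5&\rp{j\le7}{e_{3,7}}{0,-7}&\rp{j=8,\text{ not top}}{e_{5,7}}{1,19}&\rp{j\ge9}{v_{5,8}}{0,-2}\\
&&\rp{j=8,\text{ top}}{e_{4,10}}{-1,-18}&\\
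6&\rp{j\le9}{e_{5,10}}{0,-5}&&\rp{j\ge10}{e_{6,9}}{1,16}\\
\bottomrule
\end{tabular}
\caption{Responses near an open or marked end.}\label{tab:OH}
\end{table}

\begin{table}[H]
\centering\small
\begin{tabular}{clll}
\toprule
$i$&\multicolumn{3}{l}{$\lambda=C$, $d\le1$}\\
\midrule
1&\rp{j=1}{e_{0,2}}{0,-8}&&\rp{j\ge2}{v_{1,1}}{0,0}\\
2&\rp{j\le3}{e_{1,4}}{0,-11}&&\rp{j\ge4}{e_{2,3}}{1,10}\\
3&\rp{j\le4}{e_{1,4}}{0,-11}&&\rp{j\ge5}{e_{3,4}}{1,15}\\
4&\rp{j\le6}{e_{3,7}}{0,-9}&&\rp{j\ge7}{v_{4,6}}{0,-1}\\
5&\rp{j\le7}{e_{3,7}}{0,-9}&\rp{j=8,\ d=0}{e_{6,8}}{1,22}&\rp{j\ge9}{v_{5,8}}{0,-4}\\
&&\rp{j=8,\ d=1}{U_1}{-1,-22}&\\
6&\rp{j\le9}{e_{5,10}}{0,-7}&&\rp{j\ge10}{e_{6,9}}{1,14}\\
\midrule
$i$&\multicolumn{3}{l}{$\lambda=C$, $d\ge2$, not a top claim}\\
\midrule
1&\rp{j\le2}{v_{0,2}}{-1,-21}&&\rp{j\ge3}{v_{1,2}}{0,-8}\\
2&\rp{j\le4}{v_{1,4}}{-1,-24}&&\rp{j\ge5}{e_{2,3}}{1,10}\\
3&\rp{j\le6}{e_{2,7}}{-1,-22}&&\rp{j\ge7}{v_{3,5}}{0,-6}\\
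4&\rp{j\le7}{v_{3,7}}{-1,-22}&\rp{j=8,\ h=43}{v_{4,6}}{0,-1}&\rp{j\ge9}{e_{4,8}}{0,-4}\\
&&\rp{j=8,\ h\ne43}{T_2}{-2,-40}&\\
5&\rp{j\le9}{e_{4,10}}{-1,-20}&\rp{j=10}{v_{5,8}}{0,-4}&\rp{j\ge11}{e_{5,10}}{0,-7}\\
6&\rp{j\le11}{e_{5,12}}{-1,-23}&&\rp{j\ge12}{e_{6,11}}{0,-2}\\
\midrule
$i$&\multicolumn{3}{l}{$\lambda=C$, top claim}\\
\midrule
1&\rp{j\le2}{v_{0,2}}{-1,-21}&&\rp{j\ge3}{e^*_{2,3}}{0,-1}\\
2&\rp{j\le4}{v_{1,4}}{-1,-24}&&\rp{j\ge5}{e^*_{2,3}}{0,-1}\\
3&\rp{j\le8}{e_{2,9}}{-2,-38}&&\rp{j\ge9}{e_{3,7}}{0,-9}\\
4&\rp{j\le9}{e_{2,9}}{-2,-38}&&\rp{j\ge10}{e_{5,10}}{0,-7}\\
5&\rp{j\le10}{e_{4,12}}{-2,-36}&&\rp{j\ge11}{e_{5,10}}{0,-7}\\
6&\rp{j\le13}{e_{5,14}}{-2,-39}&&\rp{j\ge14}{e_{6,13}}{-1,-18}\\
\bottomrule
\end{tabular}
\caption{Responses near a closed end.}\label{tab:C}
\end{table}

\Part{Part (c). Queries with $i\ge7$.}
Here we use only edge cuts. The left part of $e_{p,q}$ has height $g=8q-13p+w_\lambda+5$, and $h'=h+18-g$ by~\eqref{eq:height}. Put $t=8j-13i+w_\lambda+5$. For $r\ge0$, the cuts
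\[
e_{i,\,j-1-r},\qquad e_{i+1,\,j-r},\qquad e_{i-1,\,j+1+r},\qquad e_{i-2,\,j+r}
\]
cover the query. Their values of $g$ are, respectively,
\[
t-8-8r,\qquad t-13-8r,\qquad t+21+8r,\qquad t+26+8r .
\]
So the available values descend from $t-8$ and ascend from $t+21$, in steps that are alternately $5$ and $3$. The adversary chooses $g$, and the level $d_1$ of the left part, by the following rules. In rules 3 to 8 we assume $4\le t\le25$.
\begin{center}
\begin{tabular}{cllcrr}
\toprule
rule&case&choice of $g$&$d_1$&$d'-d$&$h'-h$\\
\midrule
1&$t\le3$ or $t\ge28$&$20\le g\le24$&1&$0$&$\le-2$\\
2&$t=26,27$&$g=t-8$&1&$0$&$\le0$\\
3&$d=0$&$-4\le g\le0$&0&$1$&$\le22$\\
4&$d=1$, $t\in\{4,5,6,7,11,12,19,20\}$&$40\le g\le42$&2&$-1$&$\le-22$\\
5&$d=1$, other $t$&$0\le g\le2$&0&$1$&$\le18$\\
6&$d\ge2$, $t\le21$&$38\le g\le42$&2&$-1$&$\le-20$\\
7&$d\ge2$, $t\ge22$, $\lambda\ne C$&$0\le g\le2$&0&$1$&$\le18$\\
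8&$d\ge2$, $t\ge22$, $\lambda=C$&$59\le g\le61$&3&$-2$&$\le-41$\\
\bottomrule
\end{tabular}
\end{center}
Such a $g$ exists. In rules 1, 3 and 6 the target consists of five consecutive integers, which steps of length at most $5$ cannot skip. In rule 4 take $g-t\in\{21,29,34,37\}$. In rule 5 take $t-g\in\{8,13,16,21,24\}$. In rule 7 take $t-g\in\{21,24\}$, and in rule 8 take $g-t\in\{34,37\}$.

We have $p\ge5$ and $8q-13p\ge-14$, so $q>p$, and the left claim $\lambda C_{d_1}(p,q)$ is admissible. It has a closed end, it is not a top claim, and it has level $0$ only when $p\ge7$. It is therefore not missing, and it holds by induction or by the starting values. By~\eqref{eq:half}, the rest has $m'\ge5$.

\Part{Part (d). Every rest is admissible.}
Comparison of the listed changes with~\eqref{eq:K} shows that every response keeps the level within range and the height within its threshold. Two marked ends arise only at level $0$. By~\eqref{eq:half} we always have $m'\ge2$.

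It remains to check that $n'>m'$, for which $h'>10-5m'$ is sufficient. Since $h\ge K-4$, we have $h'\ge8$ when $d'\ge1$, and $h'\ge-13$ when $d'=0$. This settles all cases except $d'=0$ with $m'\le4$. Such a rest comes from $e_{3,7}$ with $m=7$, from $v_{4,6}$ with $m=7,8$, or from $v_{5,8}$ with $m=9$. The tight claims of level $0$ with these $m$ have sizes $(7,11)$, $(8,12)$, $(8,13)$ and $(9,14)$, and each leaves $n'>m'$.

No rest is $OO_2(11,23)$, because every rest of type $OO_2$ in the tables has height $42$ or at most $40$. Hence every rest holds, by induction or by the starting values, unless it is missing.

\Part{Part (e). Missing rests.}
First let $i\ge7$. A rest with $m'\le6$ requires $13\le m\le15$ and $p\ge i$, and $m'=5$ requires $p=i+1$. The rest has a closed end, so the missing claims to exclude are $CC_0(5,7)$, $CO_3(5,15)$, $CC_4(5,16)$ and $CC_4(6,18)$.

The first has height $1$, but with $p=i+1$ only rule 1 leads to level $0$, and it gives $h'\le0$. The second has height $60$, but with $p=i+1$ rules 1 and 7 give $h'\le58$ and $h'\le59$ for a rest of this type. A rest of level $4$ could come only from the tight claims $OC_3(13,28)$, $OC_3(15,31)$ and $CC_4(14,31)$. In the first two the query would lie in the middle column, where~\eqref{eq:half} puts the closed end on the left. In the third we would have $m'=6$ and $p=i+1$, so that $h'\le74$, whereas $CC_4(6,18)$ has height $76$.

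Now let $i\le6$. An entry of Table~\ref{tab:OH} or~\ref{tab:C} and a missing claim determine the original claim, by adding back the part removed. We retain the cases in which that claim is tight and the query satisfies~\eqref{eq:half}. They are the following, each shown with a replacement for the prescribed response.
\begin{center}\small
\begin{tabular}{llll}
\toprule
claim&queries&missing rest&replacement and new rest\\
\midrule
$HO_1(7,14)$&$(3,\ge5)$&$CO_2(4,11)$&$e_{2,7}$: $CO_0(5,8)$;\quad $v_{3,5}$: $OO_1(4,9)$\\
$OO_1(8,16)$&$(4,\ge7)$&$CO_2(4,11)$&$e_{3,9}$: $CO_0(5,8)$;\quad $v_{4,7}$: $OO_1(4,9)$\\
$CH_1(8,15)$&$(4,\ge7)$&$OH_1(4,9)$&$v_{3,7}$: $OH_0(5,8)$;\quad $e_{4,8}$: $CH_1(4,8)$\quad$(\dagger)$\\
$CO_1(9,17)$&$(4,\ge7)$&$OO_1(5,11)$&$v_{3,7}$: $OO_0(6,10)$;\quad $e_{4,8}$: $CO_1(5,10)$\quad$(\dagger)$\\
$CH_2(9,19)$&$(4,8)$&$OH_2(5,13)$&$T_2$: $HH_0(7,11)$\\
&$(5,10)$&$OH_2(4,11)$&$U_2$: $HH_0(5,8)$\\
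$CO_2(10,21)$&$(4,8)$&$OO_2(6,15)$&$T_2$: $HO_0(8,13)$\\
&$(5,10)$&$OO_2(5,13)$&$U_2$: $HO_0(6,10)$\\
$OC_3(7,18)$&$(1,\ge2)$&$CC_4(6,18)$&$v_{0,2}$: $OC_2(7,16)$;\quad $v_{1,2}$: $OC_3(6,16)$\\
$CO_3(7,18)$&$(1,\ge3),(2,\ge5)$&$CO_3(4,13)$&$e_{2,3}$: $CO_4(5,16)$\\
$CC_3(9,21)$&$(5,10)$&$OC_3(4,13)$&$e_{4,12}$: $CC_1(5,10)$\\
$OC_3(10,23)$&$(5,\ge10)$&$CC_4(5,16)$&$v_{4,11}$: $OC_1(6,12)$;\quad $e_{5,10}$: $CC_3(5,14)$\\
$CC_4(8,21)$&$(1,\ge3)$&$CC_4(5,16)$&$v_{1,2}$: $OC_4(7,19)$\\
&$(2,\ge5)$&$CC_4(5,16)$&$v_{1,5}$: $OC_2(7,16)$;\quad $e_{2,5}$: $CC_4(6,17)$\\
$CC_4(9,23)$&$(1,\ge3),(2,\ge5)$&$CC_4(6,18)$&$e_{2,3}$: $CC_5(7,21)$\\
\bottomrule
\end{tabular}
\end{center}
Among the new rests, $OC_2(7,16)$ and the four auxiliary claims hold by induction. All others follow from Lemmas~\ref{lem:glue}, \ref{lem:small} and~\ref{lem:mark}(a).

The replacements deal with all the listed queries except $(4,8)$ in the two rows marked $(\dagger)$. For $CO_1(9,17)$ this is Lemma~\ref{lem:917}. For $CH_1(8,15)$, close the right end and take the mirror image. The query becomes $(5,8)$ in $CC_1(8,15)$. Answering high creates an end $U_1$ and leaves $HC_0(4,6)$, which holds by Lemma~\ref{lem:mark}(c).

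\Part{Part (f). The auxiliary claims.}
Under~\eqref{eq:half}, a query in the core has $i\le4$. Use the responses of Table~\ref{tab:OH} for $d=0$. The sizes of the rests are as follows, with a dash where the response does not occur.
\begin{center}\small
\begin{tabular}{l|ccc|ccccc}
\toprule
&\multicolumn{3}{c|}{level 0}&\multicolumn{5}{c}{level 1}\\
&$e_{0,2}$&$e_{1,4}$&$e_{3,7}$&$e_{1,1}$&$e_{2,3}$&$e_{3,4}$&$e_{3,5}$&$e_{4,6}$\\
\midrule
$HH_0(5,8)$&$(5,7)$&$(4,5)$&--&$(4,8)$&$(3,6)$&$(2,5)$&--&--\\
$HO_0(6,10)$&$(6,9)$&$(5,7)$&--&$(5,10)$&$(4,8)$&$(3,7)$&$(3,6)$&--\\
$HH_0(7,11)$&$(7,10)$&$(6,8)$&$(4,5)$&$(6,11)$&$(5,9)$&$(4,8)$&--&$(3,6)$\\
$HO_0(8,13)$&$(8,12)$&$(7,10)$&$(5,7)$&$(7,13)$&$(6,11)$&$(5,10)$&$(5,9)$&$(4,8)$\\
\bottomrule
\end{tabular}
\end{center}
Each rest has ends $CO$ or $CH$. Those with $m'\ge7$ are admissible and hold by induction. The others follow from Lemmas~\ref{lem:small} and~\ref{lem:mark}(a),(c).

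Queries outside the core are met by Lemma~\ref{lem:mark}(b), as in Part (a). Indeed, the auxiliary claims have height at most $5$, so the first two hypotheses of that lemma are admissible claims of level $0$ with an open end, and no such claim is missing. The third hypothesis is the rest of $e_{1,1}$. This completes the induction.
\end{proof}

We can now deduce the results of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:one}]
Tape merge gives $M(m,n)\le m+n-1$, so for Theorem~\ref{thm:main} we need $OO_0(m,n)$ whenever $n\ge m$ and $8n-13m\le2$. If $n=m$ or $m\le6$, this follows from Lemmas~\ref{lem:glue} and~\ref{lem:small}. Otherwise the claim is admissible and Theorem~\ref{thm:ind} applies. In the same way, $OO_1(m,n)$ holds for $7\le m\le n$ and $8n-13m\le24$, which is Theorem~\ref{thm:one}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that tape merge remains optimal up to the ratio $13/8$, so the deterministic threshold is not the golden ratio. For every fixed ratio between $(1+\sqrt5)/2$ and $13/8$, no deterministic algorithm saves a single comparison in the worst case, while the randomized algorithm of~\cite{fks} saves a linear number in expectation.

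We have not determined the threshold. With the upper bound of~\cite{lsz}, what is known for $m\ge7$ is
\[
\left\lfloor\frac{13m+2}{8}\right\rfloor\le\alpha(m)\le 2m-3 .
\]
Our adversary postpones a cut only near an end, and we have no reason to believe that $13/8$ is best possible. One may try to postpone cuts in the middle of the lists as well. In the other direction, it remains open whether $\alpha(m)\le(2-\varepsilon)m$ for some $\varepsilon>0$ and all large $m$.

\end{document}
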